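\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\baselinestretch}{1.1}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\bn}{bn}

\begin{document}

\title{\bf Treewidth, Pathwidth and Bandwidth of the Line Graph of Every Complete Multipartite Graph}
\author{Claude}
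\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Wood found the treewidth of the line graph of a complete multipartite graph when the graph is regular, and gave estimates in general. We prove an exact formula that holds for every complete multipartite graph. The same formula gives the pathwidth and the bandwidth of the line graph, so these three parameters always coincide. In particular, we determine the treewidth of every rook's graph and the edge-bandwidth of every complete multipartite graph.
\end{abstract}

\section{Introduction}
\label{section:intro}

This paper concerns three width parameters of graphs; see \cite{bod,reed} for background.

\begin{definition}
A \emph{tree decomposition} of a graph $G$ consists of a tree $T$ and a \emph{bag} $A_x\subseteq V(G)$ for each node $x$ of $T$, such that:
\begin{itemize}
\item the two ends of each edge of $G$ lie in a common bag;
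\item for each vertex $v$ of $G$, the set $\{x: v\in A_x\}$ induces a non-empty subtree of $T$.
\end{itemize}
Its \emph{width} is $\max_x|A_x|-1$.
\end{definition}

The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$, and the \emph{pathwidth} $\pw(G)$ is the least width when $T$ is required to be a path. The \emph{bandwidth} $\bw(G)$ is the least $b\geq 0$ for which $V(G)$ can be listed so that the positions of adjacent vertices differ by at most $b$. The sets of $b+1$ consecutive vertices in such a list are the bags of a path decomposition. Hence
\begin{equation}
\label{eq:chain}
\tw(G)\leq\pw(G)\leq\bw(G).
\end{equation}
The \emph{line graph} $L(G)$ has the edges of $G$ as its vertices, two of them being adjacent if they have a common end. The number $\bw(L(G))$ is also called the \emph{edge-bandwidth} of $G$.

The treewidth of $L(K_n)$ plays a role in the work of Grohe and Marx \cite{marxgrohe} and Marx \cite{marx}. Harvey and Wood \cite{HW12,HW15} computed it, and went on to study the complete multipartite graph $G=K_{n_1,\dots,n_k}$, in which the vertices are split into colour classes of orders $n_1,\dots,n_k$ and two vertices are adjacent exactly when their colours differ. If $G$ has $n$ vertices and $m$ edges, then their bounds \cite[Theorem~2]{HW12} are
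\begin{align*}
\tw(L(G))&\geq\tfrac12 m-(k-1)n+\tfrac34k(k-1)-1,\\
\pw(L(G))&\leq \tfrac12 m+\tfrac12(k+5)n+\tfrac14k(k-1)-4;
\end{align*}
see also \cite{thesis}. They obtained exact values when $n_1=\dots=n_k$. In general the two bounds differ by a quantity of order $kn$, which can be as large as the main term.

More is known for the rook's graph $L(K_{p,q})=K_p\,\square\,K_q$, where $p\geq q$. Lucena \cite{lucena} found its treewidth when $p=q$, and Harvey and Wood \cite{HW18} later proved that $\tw(L(K_{p,q}))\geq\frac12pq-1$. Its pathwidth was determined by Clarke, Messinger and Power \cite{CMP}, and its bandwidth by Berger-Wolf and Harris \cite{BH}, following Hendrich and Stiebitz \cite{HS} in the case $p=q$. Jiang, Mubayi, Shastri and West \cite{JMSW} computed the edge-bandwidth of $K_n$ and $K_{n,n}$.

We determine all three parameters, with no restriction on the number or the orders of the colour classes.

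\begin{theorem}
\label{theorem:main}
Let $G=K_{n_1,\dots,n_k}$, where $k\geq2$ and $n_1\geq\dots\geq n_k\geq1$. Suppose that $G$ has $n$ vertices, $m$ edges, and $r$ colour classes of odd order. Then
$$
\tw(L(G))=\pw(L(G))=\bw(L(G))=\frac12\left(m+n+\ceil{\frac r2}\right)-1-
\begin{cases}
\ceil{\frac{n_1}{2}} & \text{if $n-n_1$ is even,}\\[1ex]
\ceil{\frac{n_2}{2}} & \text{if $n-n_1$ is odd.}
\end{cases}
$$
\end{theorem}

Putting $n_1=\dots=n_k$ recovers the exact results of \cite{HW12}, and shows that they also hold for bandwidth. Putting $k=2$ gives the following.

\begin{corollary}
\label{corollary:rook}
For all $p\geq q\geq1$,
$$
\tw(K_p\,\square\,K_q)=
\begin{cases}
\frac12q(p+1)-1 & \text{if $q$ is even,}\\[.5ex]
\frac12p(q+1)-1 & \text{if $q$ is odd.}
\end{cases}
$$
\end{corollary}

The upper bound in Corollary~\ref{corollary:rook} was known from \cite{BH,CMP}; the new part is the lower bound for $p>q$. Note that $\tw(L(K_{p,3}))=2p-1$ for $p\geq 3$, while $\frac12m=\frac32p$. Thus $\frac12m$ is not always the correct leading term.

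By \eqref{eq:chain}, it suffices to bound the treewidth from below and the bandwidth from above. For the lower bound we use the line-brambles of Harvey and Wood \cite{HW12}. Their canonical line-bramble does not suffice, since its order can be too small by an arbitrary amount (Proposition~\ref{proposition:canonical}). When $n-n_1$ is odd, we use instead a line-bramble that ignores the largest colour class. Sections~\ref{section:duality} and~\ref{section:line} set up these tools. Section~\ref{section:partitions} solves a partition problem for complete multipartite graphs, from which the lower bound is deduced in Section~\ref{section:lower}. The upper bound is proved in Section~\ref{section:upper} by an explicit ordering of the edges.

We use the following notation. For disjoint sets $A$ and $B$ of vertices, $e(A)$ is the number of edges with both ends in $A$, and $e(A,B)$ is the number with one end in each set. The set of edges joining a vertex $x$ to a vertex of $A$ is denoted by $E(x,A)$. An edge \emph{crosses} a partition if its ends lie in different parts.

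\section{Brambles and Treewidth Duality}
\label{section:duality}

A \emph{bramble} in a graph is a family of non-empty connected subgraphs, any two of which share a vertex or are joined by an edge. Its \emph{order} is the least size of a set of vertices meeting every member. Let $\bn(G)$ be the largest order of a bramble in $G$. The only result that we use without proof is the following, and we need just its easy direction, $\tw(G)\geq\bn(G)-1$.

\begin{theorem}[Seymour and Thomas \cite{ST}]
\label{theorem:duality}
Every graph $G$ satisfies $\tw(G)=\bn(G)-1$.
\end{theorem}

\section{Line-brambles Relative to a Set}
\label{section:line}

In this section $G$ is any graph. The next definition and lemma are from \cite[Section~3]{HW12}.

\begin{definition}
A \emph{line-bramble} of $G$ is a family $\mathcal B$ of connected subgraphs of $G$, each with at least two vertices, any two of which share a vertex. A \emph{hitting set} of $\mathcal B$ is a set $H\subseteq E(G)$ that contains an edge of every member. The \emph{order} of $\mathcal B$ is the least size of a hitting set.
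\end{definition}

\begin{lemma}
\label{lemma:line}
If $G$ has a line-bramble $\mathcal B$ of order $\omega$, then $\tw(L(G))\geq\omega-1$.
\end{lemma}

\begin{proof}
For $Y\in\mathcal B$, the set $E(Y)$ induces a non-empty connected subgraph of $L(G)$. If $Y,Y'\in\mathcal B$ share the vertex $v$, then each has an edge at $v$, and these two edges are equal or are adjacent in $L(G)$. So the sets $E(Y)$ induce a bramble in $L(G)$. The sets of vertices of $L(G)$ that meet all its members are the hitting sets of $\mathcal B$. Now apply Theorem~\ref{theorem:duality}.
\end{proof}

A standard way to build a bramble is to take the connected subgraphs that contain most of a fixed set of vertices; see \cite{reed}. We apply this to line-brambles.

\begin{definition}
Let $S\subseteq V(G)$ with $|S|\geq3$, and let $v\in S$. Then $\mathcal B(S,v)$ is the family of connected subgraphs of $G$ that contain more than half of $S$, or contain $v$ and exactly half of $S$.
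\end{definition}

The \emph{canonical line-bramble} of \cite{HW12} is $\mathcal B(V(G),v)$. Call a partition of a set $S$ \emph{fair} if it has at least three parts, all non-empty and of size at most $\frac12|S|$.

\begin{lemma}
\label{lemma:fair}
The family $\mathcal B(S,v)$ is a line-bramble of $G$. If $H$ is a hitting set of $\mathcal B(S,v)$, then the non-empty sets of the form $V(Q)\cap S$, where $Q$ is a component of $G-H$, form a fair partition of $S$. Every edge of $G[S]$ that crosses this partition is in $H$.
\end{lemma}

\begin{proof}
Each member has at least $\frac12|S|>1$ vertices. Two disjoint members would each contain exactly half of $S$, and so both would contain $v$, which is impossible. Thus $\mathcal B(S,v)$ is a line-bramble.

No component of $G-H$ belongs to $\mathcal B(S,v)$. Hence every part has size at most $\frac12|S|$, and the part containing $v$ is strictly smaller than this. So there are at least three parts. The last statement holds because every edge between different components of $G-H$ is in $H$.
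\end{proof}

\section{Partitions of a Complete Multipartite Graph}
\label{section:partitions}

By Lemma~\ref{lemma:fair}, we need to know how few edges can cross a fair partition. Throughout this section, $F$ is a complete multipartite graph with colour classes $X_1,X_2,\dots$. We allow $F$ to have only one colour class. Write $r(F)$ for the number of colour classes of odd order, and note that $r(F)\equiv|V(F)|\pmod 2$. For $z\in V(F)$, define
\begin{equation}
\label{eq:w}
w(F,z):=\frac12\left(|E(F)|+\deg_F(z)+\floor{\frac{r(F-z)}2}\right).
\end{equation}

\begin{lemma}
\label{lemma:w}
If $z\in X_j$, then
$$w(F,z)=\frac12\left(|E(F)|+|V(F)|+\ceil{\frac{r(F)}2}\right)-\ceil{\frac{|X_j|}2}.$$
In particular, $w(F,z)$ is minimised by taking $z$ in a largest colour class.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\{0,1\}$ be the parity of $|X_j|$. Then $r(F-z)=r(F)+1-2\varepsilon$, and so $\floor{r(F-z)/2}=\ceil{r(F)/2}-\varepsilon$. Substitute this and $\deg_F(z)=|V(F)|-|X_j|$ into \eqref{eq:w}, and use $|X_j|+\varepsilon=2\ceil{|X_j|/2}$.
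\end{proof}

We first consider partitions into two nearly equal parts.

\begin{lemma}
\label{lemma:bisect}
If $V(F)$ is the disjoint union of sets $A$ and $B$ whose sizes differ by at most $1$, then
$$e(A,B)\geq\frac12\left(|E(F)|+\floor{\frac{r(F)}2}\right).$$
Equality holds for some such pair $A,B$.
\end{lemma}

\begin{proof}
Let $d_i:=|A\cap X_i|-|B\cap X_i|$ and $d:=\sum_id_i=|A|-|B|$. Expanding the products $d_id_j$ shows that
$$|E(F)|-2e(A,B)=e(A)+e(B)-e(A,B)=\sum_{i<j}d_id_j=\frac12\Big(d^2-\sum_id_i^2\Big).$$
Since $d_i\equiv|X_i|\pmod2$, we have $\sum_id_i^2\geq r(F)$. Also $d^2\in\{0,1\}$ and $d^2\equiv r(F)\pmod 2$. Hence
$$2e(A,B)-|E(F)|\geq\tfrac12\big(r(F)-d^2\big)=\floor{r(F)/2}.$$
For equality, split each colour class as evenly as possible, giving the spare vertices of the odd classes to $A$ and $B$ alternately.
\end{proof}

The next lemma isolates an averaging argument of Harvey and Wood \cite[Section~5]{HW12}.

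\begin{lemma}
\label{lemma:move}
If $B,C\subseteq V(F)$ are disjoint and $|B|\geq|C|\geq1$, then some vertex of $C$ has at least as many neighbours in $B$ as in $C$.
\end{lemma}

\begin{proof}
Let $I:=\{i:X_i\cap C\neq\emptyset\}$. Then
$$\sum_{i\in I}|B\setminus X_i|\geq(|I|-1)|B|\geq(|I|-1)|C|=\sum_{i\in I}|C\setminus X_i|.$$
So $|B\setminus X_i|\geq|C\setminus X_i|$ for some $i\in I$, and any vertex of $C\cap X_i$ will do.
\end{proof}

\begin{lemma}
\label{lemma:partition}
If $z$ lies in a largest colour class of $F$, then every fair partition of $V(F)$ is crossed by at least $w(F,z)$ edges.
\end{lemma}

\begin{proof}
Let $N:=|V(F)|$. We simplify the partition in steps, each of which keeps it fair and does not increase the number of crossing edges.

If there are at least four parts, then the two smallest have total size at most $\frac N2$, and we merge them. Thus we may assume that there are three parts $A,B,C$, with $|A|\geq|B|\geq|C|$. Suppose that $|C|\geq2$. Then $|B|\leq\frac12(N-|C|)\leq\frac N2-1$. Move the vertex given by Lemma~\ref{lemma:move} from $C$ to $B$, and exchange the names of $A$ and $B$ if necessary. The partition is still fair, and the number of crossing edges has not increased. Repeating this, we may assume that $C=\{y\}$.

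Now $|A|+|B|=N-1$ and $|A|,|B|\leq\frac N2$, so $|A|$ and $|B|$ differ by at most $1$. By Lemma~\ref{lemma:bisect} applied to $F-y$, the number of crossing edges is
$$\deg_F(y)+e(A,B)\geq\deg_F(y)+\frac12\left(|E(F)|-\deg_F(y)+\floor{\frac{r(F-y)}2}\right)=w(F,y).$$
Finally, $w(F,y)\geq w(F,z)$ by Lemma~\ref{lemma:w}.
\end{proof}

\section{Line-brambles of a Complete Multipartite Graph}
\label{section:lower}

For the rest of the paper, $G$ is as in Theorem~\ref{theorem:main}, and its colour classes are $X_1,\dots,X_k$, where $|X_i|=n_i$. Fix a vertex
\begin{equation}
\label{eq:z}
z\in
\begin{cases}
X_1&\text{if $n-n_1$ is even,}\\
X_2&\text{if $n-n_1$ is odd.}
\end{cases}
\end{equation}
By Lemma~\ref{lemma:w}, the value claimed in Theorem~\ref{theorem:main} is $w(G,z)-1$.

In both cases of \eqref{eq:z}, the graph $G-X_1-z$ has an even number of vertices. So $r(G-X_1-z)=2\rho$ for some integer $\rho\geq0$. Since $r(G-z)$ is $2\rho$ or $2\rho+1$,
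\begin{equation}
\label{eq:rho}
w(G,z)=\tfrac12\big(m+\deg_G(z)+\rho\big).
\end{equation}

\begin{theorem}
\label{theorem:lower}
$\tw(L(G))\geq w(G,z)-1$.
\end{theorem}

\begin{proof}
First suppose that $n-n_1$ is even. Then $n\geq3$, and $z$ is in a largest colour class of $G$. By Lemmas~\ref{lemma:fair} and~\ref{lemma:partition}, every hitting set of $\mathcal B(V(G),z)$ has at least $w(G,z)$ edges. The result follows from Lemma~\ref{lemma:line}.

Now suppose that $n-n_1=2h+1$. If $h=0$, then $G$ is a star with centre $z$. In this case $L(G)=K_m$ has treewidth $m-1$, and $w(G,z)=m$ by \eqref{eq:rho}. So assume that $h\geq1$. Let $S:=V(G)\setminus X_1$ and $F:=G[S]$, and let $H$ be a hitting set of $\mathcal B(S,z)$. We count two kinds of edges in $H$.

The vertex $z$ lies in $X_2$, which is a largest colour class of $F$. By Lemmas~\ref{lemma:fair} and~\ref{lemma:partition}, the set $H$ contains at least $w(F,z)$ edges of $F$.

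Each $x\in X_1$ is adjacent to all $2h+1$ vertices of $S$. By Lemma~\ref{lemma:fair}, at most $h$ of them are in the same component of $G-H$ as $x$. So $H$ contains at least $h+1$ edges of $E(x,S)$.

The sets $E(F)$ and $E(x,S)$, for $x\in X_1$, are pairwise disjoint. Moreover, we have $|E(F)|=m-n_1(2h+1)$, $\deg_F(z)=\deg_G(z)-n_1$ and $r(F-z)=2\rho$. Therefore
\begin{align*}
|H|&\geq w(F,z)+n_1(h+1)\\
&=\tfrac12\big(m-n_1(2h+1)+\deg_G(z)-n_1+\rho\big)+n_1(h+1)\\
&=\tfrac12\big(m+\deg_G(z)+\rho\big).
\end{align*}
The result follows from \eqref{eq:rho} and Lemma~\ref{lemma:line}.
\end{proof}

We can also find the exact order of the line-bramble used in \cite{HW12}. This is not needed for Theorem~\ref{theorem:main}, but it explains why the second case above requires a different one.

\begin{proposition}
\label{proposition:canonical}
If $n\geq3$ and $v\in X_1$, then $\mathcal B(V(G),v)$ has order $w(G,v)$. When $n-n_1$ is odd, this is less than $w(G,z)$ by exactly $\ceil{n_1/2}-\ceil{n_2/2}$.
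\end{proposition}

\begin{proof}
The order is at least $w(G,v)$ by Lemmas~\ref{lemma:fair} and~\ref{lemma:partition}. Let $A,B$ attain equality in Lemma~\ref{lemma:bisect} for $G-v$. Exactly $w(G,v)$ edges cross the partition $\{A,B,\{v\}\}$. Since $|A|,|B|\leq\frac n2$ and $n\geq3$, no member of $\mathcal B(V(G),v)$ lies within one part, so these edges form a hitting set. The second statement follows from Lemma~\ref{lemma:w}.
\end{proof}

\section{Edge Orderings of a Complete Multipartite Graph}
\label{section:upper}

We now list $E(G)$ so that the edges at each vertex lie within $w(G,z)$ consecutive positions. The construction has the same overall shape as the ordering of $E(K_n)$ in \cite{JMSW}: the edges within one half of the graph come early, those within the other half come late, and those between the halves come in the middle. For $k=2$ it is close to the ordering in \cite{BH}. To handle arbitrary colour classes, we pair up the vertices so that the two halves of the list consist of blocks of matching sizes.

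Write $X_1\setminus\{z\}=\{x_1,\dots,x_\ell\}$. Recall that $G-X_1-z$ has an even number of vertices, say $2h$, and has $2\rho$ colour classes of odd order. Set aside one vertex from each of these odd classes. Split the other vertices of $G-X_1-z$ into pairs $\{a_i,b_i\}$, for $1\leq i\leq h-\rho$, so that $a_i$ and $b_i$ have the same colour. Split the $2\rho$ vertices that were set aside into pairs $\{a_i,b_i\}$, for $h-\rho<i\leq h$, in any way. Let
$$A_i:=\{a_1,\dots,a_i\},\qquad B_i:=\{b_1,\dots,b_i\},\qquad A:=A_h,\qquad B:=B_h.$$

For $1\leq i\leq h$ and $1\leq j\leq\ell$, define the following sets of edges, some of which may be empty:
\begin{align*}
P_i&:=E(a_i,A_{i-1}), & Q_i&:=E(b_i,A_{i-1}), & R_j&:=E(x_j,A),\\
P_i'&:=E(a_i,B_{i-1}), & Q_i'&:=E(b_i,B_{i-1}), & R_j'&:=E(x_j,B).
\end{align*}
Call $P_i,Q_i,R_j$ the \emph{left blocks}, and $P_i',Q_i',R_j'$ the corresponding \emph{right blocks}. Let $M:=\{a_ib_i:h-\rho<i\leq h\}$, which is a set of $\rho$ edges. The left blocks, the right blocks and $M$ together contain each edge of $G-z$ exactly once. Let $\lambda$ be the total size of the left blocks.

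\begin{lemma}
\label{lemma:blocks}
Every left block $C$ satisfies $|C|=|C'|\leq h$. Moreover, $w(G,z)=\lambda+\rho+\deg_G(z)$.
\end{lemma}

\begin{proof}
Each $x_j$ is adjacent to all of $A\cup B$, so $|R_j|=|R_j'|=h$. Now let $1\leq j<i\leq h$. If $j\leq h-\rho$, then $a_j$ and $b_j$ have the same colour. Otherwise $a_i,b_i,a_j,b_j$ have four different colours. In either case, $a_i$ is adjacent to both or neither of $a_j$ and $b_j$, and the same is true of $b_i$. Hence $|P_i|=|P_i'|\leq i-1$ and $|Q_i|=|Q_i'|\leq i-1$.

It follows that $m=2\lambda+\rho+\deg_G(z)$. Substituting this into \eqref{eq:rho} proves the last claim.
\end{proof}

It remains to place the edges at $z$. Let $s:=0$ if $z\in X_1$, and let $s:=|A\cap X_2|$ if $z\in X_2$. In the second case $s<n_2\leq n_1=\ell$, so $0\leq s\leq\ell$ in both cases. Split the edges at $z$ into the two sets
$$Z:=E\big(z,A\cup\{x_1,\dots,x_s\}\big),\qquad Z':=E\big(z,B\cup\{x_{s+1},\dots,x_\ell\}\big).$$
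We do not count these as left or right blocks.

\begin{lemma}
\label{lemma:Z}
$|Z|\geq h$ and $|Z'|\geq h$.
\end{lemma}

\begin{proof}
If $z\in X_1$, then the neighbourhood of $z$ is $A\cup B$, and so $|Z|=|Z'|=h$. If $z\in X_2$, then $|Z|=(h-|A\cap X_2|)+s=h$, and
$$|Z'|=(h-|B\cap X_2|)+(n_1-s)=h+n_1-(n_2-1)>h.\qedhere$$
\end{proof}

\begin{theorem}
\label{theorem:upper}
$\bw(L(G))\leq w(G,z)-1$.
\end{theorem}

\begin{proof}
List the edges of $G$ in the following order, reading the rows from top to bottom and ordering each set arbitrarily:
\begin{gather*}
P_1,\dots,P_h,\quad R_1,\dots,R_s,\quad Z,\quad R_{s+1},\dots,R_\ell,\quad Q_h,\dots,Q_1,\\
M,\\
P_1',\dots,P_h',\quad R_1',\dots,R_s',\quad Z',\quad R_{s+1}',\dots,R_\ell',\quad Q_h',\dots,Q_1'.
\end{gather*}
For each entry $C$ of the first row, let $[C,C']$ be the segment of the list that begins with $C$ and ends with $C'$, including both.

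We claim that the edges at each vertex lie in one such segment.
\begin{itemize}
\item An edge at $a_i$ lies in $P_j$ for some $j\geq i$, in some $R_j$, in $Z$, in $Q_j$ for some $j>i$, in $M$, or in $P_i'$. All of these are in $[P_i,P_i']$.
\item An edge at $b_i$ lies in $Q_i$, in $M$, in $P_j'$ for some $j>i$, in some $R_j'$, in $Z'$, or in $Q_j'$ for some $j\geq i$. All of these are in $[Q_i,Q_i']$.
\item An edge at $x_j$ lies in $R_j$ or $R_j'$, or it is $zx_j$. If $zx_j$ is an edge, then it is in $Z$ when $j\leq s$, and in $Z'$ when $j>s$. In each case it is in $[R_j,R_j']$.
\item The edges at $z$ lie in $[Z,Z']$.
\end{itemize}

Next we bound the lengths of these segments. The segment $[Z,Z']$ consists of $Z$, $Z'$, $M$, and exactly one of $D$ and $D'$ for each left block $D$. By Lemma~\ref{lemma:blocks}, its length is
$$\lambda+\rho+|Z|+|Z'|=\lambda+\rho+\deg_G(z)=w(G,z).$$
If $C$ is a left block, then $[C,C']$ consists of $C$, $C'$, $M$, exactly one of $D$ and $D'$ for each left block $D$ other than $C$, and exactly one of $Z$ and $Z'$. Lemmas~\ref{lemma:blocks} and~\ref{lemma:Z} give $|C|\leq h\leq\min\{|Z|,|Z'|\}$. So the length of $[C,C']$ is at most
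$$\lambda+\rho+|C|+\max\{|Z|,|Z'|\}\leq\lambda+\rho+|Z|+|Z'|=w(G,z).$$
Hence the positions of any two edges with a common end differ by at most $w(G,z)-1$.
\end{proof}

For example, let $G=K_{3,2,1}$, with colour classes $\{x_1,x_2,x_3\}$, $\{z,a_1\}$ and $\{b_1\}$. Here $h=\rho=s=1$ and $w(G,z)=8$. The construction gives the list
$$x_1a_1,\ \ zx_1,\ \ x_2a_1,\ \ x_3a_1,\ \ a_1b_1,\ \ x_1b_1,\ \ zb_1,\ \ zx_2,\ \ zx_3,\ \ x_2b_1,\ \ x_3b_1,$$
in which the edges at each vertex lie within eight consecutive positions.

Combining \eqref{eq:chain} with Theorems~\ref{theorem:lower} and~\ref{theorem:upper} gives
$$w(G,z)-1\leq\tw(L(G))\leq\pw(L(G))\leq\bw(L(G))\leq w(G,z)-1.$$
By Lemma~\ref{lemma:w} and the choice of $z$ in \eqref{eq:z}, this proves Theorem~\ref{theorem:main}.

\end{document}
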